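\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\overline{\rho}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\| #1 \|}
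\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The sharp scaling regime for the SPDE of the SSEP]{The sharp scaling regime for the conservative stochastic PDE of the symmetric simple exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirr, Fehrman, and Gess showed that a conservative stochastic PDE with noise intensity $\ve$ and frequency cutoff $K\to\infty$ has the large deviations of the symmetric simple exclusion process when $\ve K^{d+2}\to0$. We prove that it has these large deviations if and only if $K\to\infty$ and $\ve K^d\to0$. This holds in every dimension, for every initial density other than $0$ and $1$, and in both the strong and the weak topology. We also show that the mean square distance to the hydrodynamic limit is of exact order $\ve K^d\wedge1$, and we prove the central limit theorem for the same initial data in a regime that is optimal up to a factor $\log^2\ve$.
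\end{abstract}

\maketitle

\section{Introduction}

This paper determines the frequency cutoffs for which the stochastic PDE of Dirr, Fehrman, and Gess \cite{DFG} reproduces the rare events of the symmetric simple exclusion process (SSEP). On a discrete torus with $N^d$ sites, the diffusively rescaled density of the SSEP converges to the solution of
\begin{equation}\label{heat}
\partial_t\br=\Delta\br\quad\text{in }Q=\TT^d\times[0,T],\qquad \br(\cdot,0)=\rho_0.
\end{equation}
Set $\ve=N^{-d}$ and $\sigma(r)=\sqrt{r(1-r)}$. The fluctuations of the density about its mean have size $\sqrt\ve$. Their dynamical part is described \cite{Rav} by the Ornstein--Uhlenbeck process
\begin{equation}\label{ou}
\dd v=\Delta v\dd t-\nabla\cdot(\sigma(\br)\dd\xi),\qquad v(\cdot,0)=0,
\end{equation}
where $\dd\xi$ is an $\R^d$-valued space-time white noise. The dynamical large deviations \cite{KOV,KL} have speed $\ve^{-1}$ and rate function
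\begin{equation}\label{rate}
I_{\rho_0}(u)=\tfrac12\inf\big\{\norm{g}_{L^2(Q)}^2\colon \partial_tu=\Delta u-\nabla\cdot(\sigma(u)g),\ u(\cdot,0)=\rho_0\big\}.
\end{equation}

The continuum model of \cite{DFG} is the Stratonovich equation
\begin{equation}\label{spde}
\dd\rho^\ve=\Delta\rho^\ve\dd t-\sqrt\ve\,\nabla\cdot\big(\sigma(\rho^\ve)\circ\mathrm{d}\xi^K\big),\qquad\rho^\ve(\cdot,0)=\rho_0,
\end{equation}
in which $\xi^K$ retains the $N_K\simeq K^d$ Fourier modes of $\xi$ with $|k|\le K$. With
\[
\nu=\ve N_K\qquad\text{and}\qquad\Theta(r)=\frac12\int_{1/2}^r(\sigma')^2=\frac18\log\frac r{1-r}-\frac12\Big(r-\frac12\Big),
\]
its It\^o form is
\begin{equation}\label{ito}
\dd\rho^\ve=\Delta\big(\rho^\ve+\nu\Theta(\rho^\ve)\big)\dd t-\sqrt\ve\,\nabla\cdot\big(\sigma(\rho^\ve)\dd\xi^K\big).
\end{equation}
By \cite[Theorem~4.8]{DFG}, the solutions satisfy a large deviations principle (LDP) on $L^2(Q)$ with rate function \eqref{rate} if $K\to\infty$ and $\ve K^{d+2}\to0$. The quantity $\ve K^{d+2}$ is the rate at which the noise produces entropy. If it diverges, then the bound on $\nabla\rho^\ve$ that supplies compactness is lost. We show that the relevant parameter is nevertheless the much smaller number $\nu$.

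Throughout, $\rho_0\colon\TT^d\to[0,1]$ is deterministic and measurable, and unless stated otherwise its mass $a=\int\rho_0$ lies in $(0,1)$. If $a\in\{0,1\}$, then all solutions are constant. The first result holds for every $\ve$ and $K$, and gives the exact rate in the law of large numbers (LLN).

\begin{thm*}[cf.\ Theorems~\ref{thm_weak}, \ref{thm_stab}, \ref{thm_lln}]
Let $\ve\in(0,1)$ and $K\in\N$. Then $\Theta(\rho^\ve)\in L^1(Q)$ almost surely, and \eqref{ito} holds in the sense of distributions. For every smooth $\phi$, the variance of $\int\rho^\ve(\cdot,t)\phi$ is at most $\frac14\ve t\norm{\nabla\phi}_{L^2}^2$. For some $c=c(a,d,T)>0$,
\[
c\,(\nu\wedge1)\le\E\norm{\rho^\ve-\br}_{L^2(Q)}^2\le2T(\nu\wedge1).
\]
\end{thm*}

The second result is a central limit theorem (CLT). The CLT of \cite[Theorem~3.10]{DFG} is centered at $\br$. It requires $\ve K^{d+2}+\ve K^{2d}\to0$ and initial data bounded away from $0$ and $1$. We center at the mean, as one does for the particle system, and we allow empty and fully occupied regions. Remark~\ref{rem_bias} shows that the change of centering is needed in the larger regime.

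\begin{thm*}[cf.\ Theorem~\ref{thm_clt}, Proposition~\ref{prop_clt_nec}]
Let $\alpha>\frac d2+1$ and $v^\ve=\ve^{-1/2}(\rho^\ve-\E\rho^\ve)$. If $K(\ve)\to\infty$ and $\ve K(\ve)^d\log^2\ve\to0$, then
\[
\E\norm{v^\ve-v}^2_{L^2([0,T];H^{-\alpha}(\TT^d))}\to0.
\]
Conversely, if this convergence holds and $\E\rho^\ve\rightharpoonup\br$, then $K(\ve)\to\infty$ and $\ve K(\ve)^d\to0$.
\end{thm*}

The third and principal result is the exact threshold for the large deviations.

\begin{thm*}[cf.\ Theorem~\ref{thm_ldp}]
For any family of cutoffs $K(\ve)\in\N$, the following are equivalent as $\ve\to0$.
\begin{enumerate}[(i)]
\item $K(\ve)\to\infty$ and $\ve K(\ve)^d\to0$.
\item The $\rho^\ve$ satisfy the LDP with rate function $I_{\rho_0}$ in $L^2(Q)\cap C([0,T];H^{-1}(\TT^d))$.
\item The $\rho^\ve$ satisfy the LDP with rate function $I_{\rho_0}$ in $L^2([0,T];H^{-1}(\TT^d))$.
\end{enumerate}
Under \textup{(i)}, the Laplace principle holds uniformly over all $\rho_0\in L^2(\TT^d;[0,1])$.
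\end{thm*}

\subsection{Comments on the scaling and the method}
For $\ve=N^{-d}$, condition (i) reads $1\ll K\ll N$. The correlation length of the noise may therefore be any scale strictly between the lattice spacing and the size of the system, whereas the earlier condition was $K\ll N^{d/(d+2)}$. On $[0,1]$-valued densities the $H^{-1}$-norm metrizes weak convergence. Thus the topology of \cite{DFG} and the usual topology for empirical measures both lie between those of (ii) and (iii).

The proofs rest on the monotonicity of \eqref{ito} in $H^{-1}$. For the difference of two solutions, the correction $\nu\Delta\Theta$ absorbs the whole quadratic variation of the noise, whatever the values of $\ve$ and $K$. To obtain the LDP we compare the controlled SPDE with a heat flow that is constrained to remain in $[0,1]$. This flow has the compactness that the SPDE lacks, and its Lagrange multiplier disappears in the limit because $\sigma(0)=\sigma(1)=0$. For the converse, we show that if $\nu\not\to0$ then the solutions oscillate with amplitude of order one. The oscillations lower the average of the concave mobility $\sigma^2$, and this makes certain fast fluctuations more expensive than \eqref{rate} predicts.

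We do not decide whether the logarithm in the CLT can be removed, and, unlike \cite{DFG}, we give no rate of convergence in the CLT. We also do not identify the large deviations that replace \eqref{rate} when $\nu\not\to0$.

\subsection{Comments on the literature}
The solution theory for \eqref{spde} is due to Fehrman and Gess \cite{FG24} and to \cite{DFG}. Large deviations for conservative SPDEs in joint scaling limits were proved by Mariani \cite{Mar} and by Fehrman and Gess \cite{FG23}. To our knowledge, $\ve K^{d+2}\to0$ has remained the best condition for equations with the exact square root. It is, for instance, the hypothesis of the recent LDP of Ji \cite{Ji} for Coulomb interactions in $d=2$, and of the fluctuation result for square-root noise of Dirr, Wu, and Zimmer \cite{DWZ}. Clini and Fehrman \cite{CF} extended the CLT of \cite{DFG} to nonlinear diffusions. For It\^o equations with smooth or regularized coefficients, the parameter $\ve K^d$ already appears in the expansions of Gess, Wu, and Zhang \cite{GWZ} and in the work of Djurdjevac, Kremp, and Perkowski \cite{DKP}.

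The closest work in method is that of Fehrman \cite{Feh}, who used an $H^{-1}$-estimate for a single solution of the Dean--Kawasaki equation to prove that its logarithm is integrable. Theorem~\ref{thm_weak} adapts his idea. Monotonicity in $H^{-1}$ is classical for stochastic porous media equations \cite{BDR}; see Turra \cite{Tur} for linear gradient noise. As in \cite{DFG}, we use the variational approach to large deviations \cite{BoD,BDM,BD}. The deduction of Gaussian concentration from stability under controls follows Djellout, Guillin, and Wu \cite{DGW} and Lehec \cite{Leh}. The idea of coupling to an equation with a smooth coefficient comes from \cite{DFG}, and the iteration in Proposition~\ref{prop_couple} is modeled on that of De Giorgi.

\subsection{Organization of the paper}
Section~\ref{sec_weak} contains the weak formulation and the $H^{-1}$-estimates. Section~\ref{sec_clt} treats the LLN and the CLT. Section~\ref{sec_ldp} treats the large deviations, and uses from Section~\ref{sec_clt} only the results of Section~\ref{sec_lln}.

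\section{The weak formulation of the SPDE}\label{sec_weak}

We first recall the kinetic solutions of \cite{DFG}. We then show that they are weak solutions, and that they depend on a control in a Lipschitz way, uniformly in $\ve$ and $K$.

\subsection{The definition of the noise and of the solutions}
Let $\TT^d=\R^d/\Z^d$. We write $\ip\cdot\cdot$ and $\norm\cdot$ for the pairing and norm of $L^2(\TT^d)$, $\norm\cdot_Q$ for the norm of $L^2(Q)$, $u_t=u(\cdot,t)$, and $P_t=e^{t\Delta}$. Let $G$ be the inverse of $-\Delta$ on functions of mean zero, extended by $G1=0$, and let $\norm f_{-1}=\norm{\nabla Gf}$. The operator $G$ is bounded from $L^\infty$ to $C^1$. Let $\cD=L^2(\TT^d;[0,1])$, and let $\cD_a$ consist of its elements of mass $a$. The $H^{-1}$-continuous paths $[0,T]\to\cD$ of constant mass form a Polish space $\cX$ under the bounded metric
\[
D(u,u')=\sup_{t\le T}\norm{u_t-u'_t}_{-1}+\norm{u-u'}_Q.
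\]
Constants $c,C\in(0,\infty)$ are independent of $\ve$ and $K$ unless we say otherwise.

Let $(e_k)_{k\in\Z^d}$ be the real Fourier basis: $e_0=1$, and each pair $e_k,e_{-k}$ consists of $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$. For independent $d$-dimensional Brownian motions $B^k$, let
\[
\xi=\sum_{k\in\Z^d}e_kB^k,\qquad\xi^K=\Pi_K\xi=\sum_{|k|\le K}e_kB^k,
\]
where $\Pi_K$ is the projection onto the modes $|k|\le K$. The sums $N_K=\sum_{|k|\le K}e_k^2\simeq K^d$ and $M_K=\sum_{|k|\le K}|\nabla e_k|^2\simeq K^{d+2}$ are constant in space, so $\sqrt\ve\,\xi^K$ satisfies \cite[Assumption~2.1]{DFG}. We use the augmented filtration $(\F_t)$ of $\xi^K$, and we usually write $\rho$ for $\rho^\ve$. The following is all that we need from the kinetic theory.

\begin{prop}[{\cite[Definition~2.5, Theorems~2.6 and 2.15]{DFG}}]\label{prop_kin}
Equation \eqref{spde} has a unique stochastic kinetic solution $\rho$. It is an adapted, $L^2$-continuous, $\cD_a$-valued process, and $(\beta\vee\rho)\wedge(1-\beta)\in L^2(\Omega\times[0,T];H^1)$ for every $\beta\in(0,\frac12)$. There is a random measure $q\ge0$ on $\TT^d\times(0,1)\times[0,T]$, with $\int\sigma(r)^{-2}\dd q(x,r,t)<\infty$ almost surely, such that for $\phi\in C^\infty(\TT^d)$, $\zeta\in C_c^\infty((0,1))$, and $S(r)=\int_0^r\zeta$,
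\begin{align*}
\ip{S(\rho_t)}\phi={}&\ip{S(\rho_0)}\phi-\int_0^t\ip{\zeta(\rho)(1+\nu\Theta'(\rho))\nabla\rho}{\nabla\phi}-\sqrt\ve\int_0^t\ip{\phi\zeta(\rho)}{\nabla\cdot(\sigma(\rho)\dd\xi^K)}\\
&-\int_{\TT^d\times(0,1)\times[0,t]}\phi\,\zeta'\dd q+\frac{\ve M_K}2\int_0^t\ip{\zeta'(\rho)\sigma(\rho)^2}\phi.
\end{align*}
\end{prop}

\subsection{Kinetic solutions are weak solutions}

\begin{lem}
For $r,r'\in(0,1)$ and $u,u'\in[0,1]$,
\begin{align}
\tfrac12(\sigma(r)-\sigma(r'))^2&\le(\Theta(r)-\Theta(r'))(r-r'),\label{p1}\\
\Theta(r)(r-u)&\ge\sigma(u)^2|\Theta(r)|-1,\label{p2}\\
(\sigma(u)-\sigma(u'))^2&\le|u-u'|.\label{p3}
\end{align}
\end{lem}

\begin{proof}
The first is the Cauchy--Schwarz inequality for $\int_{r'}^r\sigma'$. If $r\le\frac12$, then $\Theta(r)(r-u)=u|\Theta(r)|-r|\Theta(r)|$ and $r|\Theta(r)|\le r\log(1/r)\le1$. The case $r\ge\frac12$ is symmetric, which proves \eqref{p2}. Lastly, $(\sigma(u)-\sigma(u'))^2\le|\sigma(u)^2-\sigma(u')^2|\le|u-u'|$.
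\end{proof}

\begin{lem}\label{lem_energy}
Let $w$ be an adapted, $H^{-1}$-continuous process with $|w|\le1$ and $\int w_0=0$. Suppose that
\[
\dd w=(\Delta p-\nabla\cdot h)\dd t-\sqrt\ve\,\nabla\cdot(b\dd\xi^K)
\]
in the sense of distributions, where $p\in L^1(Q)$ and $h\in L^2(Q)^d$ almost surely, and $b$ is bounded and progressively measurable. Then, almost surely for all $t$,
\[
\frac12\norm{w_t}_{-1}^2+\int_0^t\ip pw\le\frac12\norm{w_0}_{-1}^2+\int_0^t\ip h{\nabla Gw}+\frac\nu2\int_0^t\norm b^2+\sqrt\ve\int_0^t\ip{b\nabla Gw}{\dd\xi^K},
\]
and the last term is a square-integrable martingale.
\end{lem}

\begin{proof}
For $\tau>0$ the process $P_{\tau/2}w$ is a continuous semimartingale in $L^2(\TT^d)$, so It\^o's formula applies to $\frac12\ip w{GP_\tau w}$. By Parseval's identity, $\sum_i\norm{\partial_if}_{-1}^2\le\norm f^2$. The It\^o correction therefore has density
\[
\frac\ve2\sum_{|k|\le K}\sum_{i=1}^d\norm{P_{\tau/2}\partial_i(be_k)}_{-1}^2\le\frac\ve2\sum_{|k|\le K}\norm{be_k}^2=\frac\nu2\norm b^2.
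\]
The term containing $p$ is $-\int_0^t\ip{P_\tau p}w$. It converges as $\tau\to0$, because $P_\tau p\to p$ in $L^1(Q)$ and $w$ is bounded. The other terms converge because $\norm{P_\tau w-w}_{-1}\le\sqrt\tau$. The integrand of the stochastic integral is bounded.
\end{proof}

\begin{thm}\label{thm_weak}
Almost surely, $0<\rho<1$ almost everywhere and $\Theta(\rho)\in L^1(Q)$. For $\phi\in C^\infty(\TT^d)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\ip{\rho_t}\phi=\ip{\rho_0}\phi+\int_0^t\ip{\rho+\nu\Theta(\rho)}{\Delta\phi}+\sqrt\ve\int_0^t\ip{\sigma(\rho)\nabla\phi}{\dd\xi^K}.
\end{equation}
\end{thm}

\begin{proof}
In this proof constants may depend on $\ve$ and $K$. Let $\beta\to0$ along a sequence. Let $\zeta_\beta$ be smooth with values in $[0,1]$, supported in $[\beta,1-\beta]$, equal to one on $[2\beta,1-2\beta]$, and such that $|\zeta_\beta'|\le C/\beta$. Set
\[
S_\beta(r)=\int_0^r\zeta_\beta,\qquad\sigma_\beta(r)=\int_0^r\zeta_\beta\sigma',\qquad\Theta_\beta(r)=\int_{1/2}^r\zeta_\beta\Theta'.
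\]
After integrating by parts in Proposition~\ref{prop_kin}, we find that $w=S_\beta(\rho)$ satisfies
\begin{equation}\label{renorm}
\begin{aligned}
\ip{w_t}\phi={}&\ip{w_0}\phi+\int_0^t\ip{w+\nu\Theta_\beta(\rho)}{\Delta\phi}+\sqrt\ve\int_0^t\ip{\sigma_\beta(\rho)\nabla\phi}{\dd\xi^K}\\
&+\sqrt\ve\int_0^t\ip{(\sigma_\beta-\zeta_\beta\sigma)(\rho)\phi}{\nabla\cdot\mathrm{d}\xi^K}+\int_{\TT^d\times[0,t]}\phi\dd\lambda_\beta,
\end{aligned}
\end{equation}
where the signed measure $\lambda_\beta$ collects the two terms containing $\zeta_\beta'$. The functions $\sigma^2|\zeta_\beta'|$ are uniformly bounded and tend to zero pointwise. Since $\sigma^{-2}q$ is finite, $|\lambda_\beta|(Q)\to0$ almost surely. The last term of \eqref{renorm} is continuous in time, because all of the others are.

Apply It\^o's formula to $\frac12\ip w{GP_\tau w}$ as in Lemma~\ref{lem_energy}, and let $\tau\to0$. The test function $GP_\tau w$ is bounded in $C^1$, and the noise coefficients are bounded uniformly in $\beta$. With $\overline w_t=\int w_t$, and using $\ip w{w-\overline w}\ge0$, we obtain
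\[
\nu\int_Q\Theta_\beta(\rho)(w-\overline w)\le C+C|\lambda_\beta|(Q)+Z_\beta,\qquad\sup_\beta\E Z_\beta^2<\infty.
\]
Since $0\le r-S_\beta(r)\le4\beta$, the functions $w-\overline w$ and $\rho-a$ differ by at most $4\beta$. Moreover $\beta|\Theta_\beta|\le\beta|\Theta(\beta)|\le1$. Inequality \eqref{p2} holds for $\Theta_\beta$ on $[0,1]$, since $\Theta_\beta$ has the sign of $\Theta$ and a smaller modulus. Hence
\[
\Theta_\beta(\rho)(w-\overline w)\ge\sigma(a)^2|\Theta_\beta(\rho)|-5.
\]
By Fatou's lemma, $\liminf_\beta|Z_\beta|<\infty$ almost surely. We have $|\Theta_\beta|\to|\Theta|$ on $[0,1]$, with the value $+\infty$ at the endpoints. A second application of Fatou's lemma proves the first assertion.

Finally, $S_\beta(r)\to r$, $\sigma_\beta\to\sigma$, and $\zeta_\beta\sigma\to\sigma$ uniformly, while $\Theta_\beta(\rho)\to\Theta(\rho)$ in $L^1(Q)$ by dominated convergence. Thus \eqref{renorm} converges to \eqref{weak}.
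\end{proof}

\subsection{Stability with respect to controls}
Let $\cA_K$ be the set of progressively measurable, $L^2(\TT^d)^d$-valued processes $g=\Pi_Kg$ for which $\norm g_Q$ is bounded by a deterministic constant. Write $\rho=\mathcal G(\xi^K)$ for a Borel map $\mathcal G$, and define
\[
\rho^g=\mathcal G\Big(\xi^K+\ve^{-1/2}\int_0^\cdot g\Big),\qquad g\in\cA_K.
\]
By Girsanov's theorem, the shifted noise has the law of $\xi^K$ under an equivalent measure. Theorem~\ref{thm_weak} therefore holds for $\rho^g$, with the additional term $\int_0^t\ip{\sigma(\rho^g)g}{\nabla\phi}$ on the right of \eqref{weak}. The formula of Bou\'e and Dupuis (\cite{BoD}, and \cite[Theorem~8.3]{BD} for this class of controls) states that, for bounded Borel $F\colon\cX\to\R$,
\begin{equation}\label{bd}
-\ve\log\E\,e^{-F(\rho)/\ve}=\inf_{g\in\cA_K}\E\Big[\tfrac12\norm g_Q^2+F(\rho^g)\Big].
\end{equation}
For a path $w$ we write $[w]_t^2=\norm{w_t}_{-1}^2+2\int_0^t\norm w^2$.

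\begin{thm}\label{thm_stab}
Let $\ve\in(0,1)$, $K\in\N$, $t\in[0,T]$, and $g\in\cA_K$. Then $w=\rho^g-\rho$ satisfies
\begin{gather}
\tfrac12\E[w]_t^2\le\E\int_0^t\ip{\sigma(\rho^g)g}{\nabla Gw},\label{mono}\\
\big(\E[w]_t^2\big)^{1/2}\le\int_0^t\big(\E\norm{\sigma(\rho^g)g}^2\big)^{1/2}\le\tfrac12\big(t\,\E\norm g_Q^2\big)^{1/2}.\label{lip}
\end{gather}
If $F\colon\cX\to\R$ is bounded and Borel, and $|F(u)-F(u')|\le\Lambda[u-u']_t$ for all paths of mass $a$, then for every $\lambda\in\R$,
\begin{equation}\label{conc}
\E\,e^{\lambda(F(\rho)-\E F(\rho))}\le e^{\ve t\Lambda^2\lambda^2/8}\qquad\text{and}\qquad\Var F(\rho)\le\tfrac14\ve t\Lambda^2.
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem_energy} with $p=w+\nu(\Theta(\rho^g)-\Theta(\rho))$, $h=\sigma(\rho^g)g$, and $b=\sigma(\rho^g)-\sigma(\rho)$. By \eqref{p1} we have $pw-\frac\nu2b^2\ge w^2$, which proves \eqref{mono}. Hence $f(t)=\E[w]_t^2$ satisfies $f(t)\le2\int_0^t(\E\norm h^2)^{1/2}f^{1/2}$. Integrating this inequality and using $\sigma\le\frac12$ gives \eqref{lip}. By \eqref{bd} for $-\ve\lambda F$ and by \eqref{lip},
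\[
\ve\log\E\,e^{\lambda(F(\rho)-\E F(\rho))}\le\sup_{x\ge0}\Big(\tfrac12\ve|\lambda|\Lambda\sqrt t\,x-\tfrac12x^2\Big)=\tfrac18\ve^2t\Lambda^2\lambda^2.
\]
Expanding at $\lambda=0$ gives the bound on the variance.
\end{proof}

In particular, \eqref{conc} applies to $F(u)=\ip{u_t}\phi$ with $\Lambda=\norm{\nabla\phi}$.

\section{The central limit theorem}\label{sec_clt}

We begin with the two-sided LLN. We then show that, after an arbitrarily short time, $\rho$ is within $o(\sqrt\ve)$ of a solution to an equation with a smooth coefficient, and we deduce the CLT from \eqref{conc}. We will often use that $\br$ is smooth and bounded away from $0$ and $1$ for $t\ge t_0>0$, with a bound that depends only on $a$, $d$, and $t_0$.

\subsection{A sharp LLN}\label{sec_lln}

\begin{thm}\label{thm_lln}
There is $c=c(a,d,T)>0$ such that, for every $\ve\in(0,1)$ and $K\in\N$,
\[
c\,(\nu\wedge1)\le\E\norm{\rho-\br}_Q^2\le2T(\nu\wedge1).
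\]
\end{thm}

\begin{proof}
Let $w=\rho-\br$ and $E=\E\norm w_Q^2\le T$.

\textbf{The upper bound}. Lemma~\ref{lem_energy} with $p=w+\nu\Theta(\rho)$ and $b=\sigma(\rho)$, together with \eqref{p2}, gives
\begin{equation}\label{lln_up}
E+\nu\,\E\int_Q\sigma(\br)^2|\Theta(\rho)|\le2\nu T.
\end{equation}

\textbf{The lower bound}. Choose a real function $\kappa=\Pi_K\kappa$ with
\[
\norm\kappa_{L^1}\le C,\qquad\norm{\Delta\kappa}_{L^1}\le CK^2,\qquad\norm{\nabla\kappa}^2\ge cK^{d+2}.
\]
For $K=1$ take $\cos(2\pi x_1)$. For $K\ge2$ take the function with Fourier coefficients $\chi(k/K)$, where $\chi$ is smooth, even, supported in the unit ball, and equal to one on the closed ball of radius $\frac12$. The $L^1$-bounds then follow from Poisson summation. Let $\omega=|\nabla\kappa|^2/\norm{\nabla\kappa}^2$, which is a probability density.

By \eqref{weak}, for each $x$ the process $Y_t(x)=(\kappa*w_t)(x)$ is a semimartingale with drift $\Delta\kappa*(w+\nu\Theta(\rho))$. Its quadratic variation has density
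\[
\ve\norm{\Pi_K(\sigma(\rho)\nabla\kappa(x-\cdot))}^2\ge\ve\norm{\nabla\kappa}^2\,(\omega*\sigma(\rho))^2(x)\ge c\nu K^2(\omega*\sigma(\rho))^2(x),
\]
as one sees by projecting onto $\nabla\kappa(x-\cdot)$, which lies in the range of $\Pi_K$.

For $\theta>0$ let $f(y)=\sqrt{\theta^2+y^2}-\theta$. Then $0\le f(y)\le|y|$, $|f'|\le1$, and $f''\ge(3\theta)^{-1}\one_{[-\theta,\theta]}$. Fix a probability density $\varphi\in C_c^\infty((T/2,T))$. By \eqref{lln_up} we have $\E\int_Q\varphi|\Theta(\rho)|\le C$. Apply It\^o's formula to $\varphi(t)f(Y_t(x))$, integrate in $x$, take expectations, and divide by $K^2$. This yields
\begin{equation}\label{occ}
\frac\nu\theta\,\E\int_Q\varphi\,\one_{\{|Y|\le\theta\}}(\omega*\sigma(\rho))^2\le C(\sqrt E+\nu).
\end{equation}
By Jensen's inequality and \eqref{p3}, and by Chebyshev's inequality,
\[
\Big(\E\int_Q\varphi\,(\omega*\sigma(\rho))^2\Big)^{1/2}\ge\E\int_Q\varphi\,\sigma(\rho)\ge c-CE^{1/4},\qquad\E\int_Q\varphi\,\one_{\{|Y|>\theta\}}\le\frac{CE}{\theta^2}.
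\]
So there are constants $E_0,A>0$ such that the expectation in \eqref{occ} is bounded below by a positive constant whenever $E\le E_0$ and $\theta>A\sqrt E$. If $E\le E_0$, we let $\theta\downarrow A\sqrt E$ and find $\nu\le C(E+\nu\sqrt E)$. After decreasing $E_0$, this gives $\nu\le2CE$. Thus $E\ge E_0\wedge(\nu/2C)$ in all cases.
\end{proof}

The next consequence is the source of both converse statements in this paper.

\begin{cor}\label{cor_crit}
Suppose that, along a sequence of parameters $(\ve,K)$, we have $\E\rho\rightharpoonup\br$ and $\E\,\sigma(\rho)^2\rightharpoonup m$ weakly in $L^2(Q)$. If $m\ge\sigma(\br)^2$ almost everywhere, then $\nu\to0$.
\end{cor}

\begin{proof}
We have $(\rho-\br)^2=\sigma(\br)^2-\sigma(\rho)^2+(1-2\br)(\rho-\br)$. Therefore $\E\norm{\rho-\br}_Q^2\to\int_Q(\sigma(\br)^2-m)\le0$, and Theorem~\ref{thm_lln} applies.
\end{proof}

\subsection{Coupling to an approximating SPDE}
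In this subsection $L=\log(1/\ve)$, and we assume that $\ve\le\frac13$ and $\nu L\le1$. Given $\delta\in(0,\frac14)$, fix $\tilde\sigma\in C_c^\infty((0,1);[0,1])$ equal to $\sigma$ on $[\delta,1-\delta]$, and let $\tilde\Theta(r)=\frac12\int_{1/2}^r(\tilde\sigma')^2$. Then $\tilde\Theta$ is Lipschitz and equals $\Theta$ on $[\delta,1-\delta]$. Constants may depend on $\delta$. By \cite[Propositions~2.9 and 3.4]{DFG}, for every datum $\tr_s\in\cD$ the equation
\begin{equation}\label{approx}
\dd\tr=\Delta\big(\tr+\nu\tilde\Theta(\tr)\big)\dd t-\sqrt\ve\,\nabla\cdot\big(\tilde\sigma(\tr)\dd\xi^K\big)\quad\text{on }[s,T]
\end{equation}
has a continuous, adapted, $\cD$-valued weak solution with $\E\int_s^T\norm{\nabla\tr}^2\le C(1+\ve M_K)$. By patching, the same is true for $\F_s$-measurable data that take countably many values, and we use only such data. For smooth $\phi$ and $\phi_r=P_{t-r}\phi$, Duhamel's formula reads
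\begin{equation}\label{duhamel}
\ip{\tr_t}\phi=\ip{\tr_s}{\phi_s}+\nu\int_s^t\ip{\tilde\Theta(\tr_r)}{\Delta\phi_r}\dd r+\sqrt\ve\int_s^t\ip{\tilde\sigma(\tr_r)\nabla\phi_r}{\dd\xi^K_r}.
\end{equation}

\begin{lem}\label{lem_tail}
There is $A\ge1$ with the following property. If $\mu\in[\ve^2,\frac13]$, $\eta\ge A\sqrt{\nu L\log(1/\mu)}$, and $\ell\le\tr_s\le1-\ell$, then
\[
\E\big|\{(x,t)\in\TT^d\times[s,T]\colon\tr\notin[\ell-\eta,1-\ell+\eta]\}\big|\le C\mu^2.
\]
\end{lem}

\begin{proof}
Let $\tau=\ve^7$, and let $\phi$ in \eqref{duhamel} be the heat kernel at time $\tau$ centered at $x$. The left side is $P_\tau\tr_t(x)$, and the first term on the right lies in $[\ell,1-\ell]$. Since
\[
\int_s^t\big(\norm{\Delta\phi_r}_{L^1}+\norm{\nabla\phi_r}_{L^1}^2\big)\dd r\le C\int_s^t\frac{\dd r}{t-r+\tau}\le CL,
\]
the second term is at most $C\nu L$ in modulus. As $|e_k|\le\sqrt2$, the third is the terminal value of a martingale with quadratic variation at most $C\nu L$. Note that $\nu L\le\eta/A$. For large $A$, the exponential martingale inequality gives
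\[
\P\big[P_\tau\tr_t(x)\notin[\ell-\tfrac\eta2,1-\ell+\tfrac\eta2]\big]\le2e^{-c\eta^2/(\nu L)}\le2\mu^2.
\]
Next, $\norm{\tr-P_\tau\tr}^2\le\tau\norm{\nabla\tr}^2$. From $\nu\le1$ we get $K\le\ve^{-1}$ and $\ve M_K\le C\ve^{-2}$, and we also have $\eta^2\ge\ve$. The set where $|\tr-P_\tau\tr|>\eta/2$ therefore has expected measure at most $C\tau\ve^{-3}=C\ve^4\le C\mu^2$.
\end{proof}

Let $\gamma=\frac1{d+1}$ and $V_\ell(t)=|\{x\colon\rho(x,t)\notin[\ell,1-\ell]\}|$. The next lemma improves a bound on $V_\ell$ by a power, at the price of lowering $\ell$ slightly.

\begin{lem}\label{lem_step}
Let $\mu$ and $\eta$ be as in Lemma~\ref{lem_tail}, with $\eta\ge\mu$, and let $\delta+3\eta\le\ell\le\frac12$. Let $\Gamma\in\F_s$ be an event on which $V_\ell(s)\le\mu$. Then there is a solution $\tr$ of \eqref{approx}, of mass $a$ on $\Gamma$, such that
\begin{equation}\label{step1}
\sup_{t\in[s,T]}\E\big[\one_\Gamma\norm{\rho_t-\tr_t}_{-1}^2\big]+\E\Big[\one_\Gamma\int_s^T\norm{\rho-\tr}^2\Big]\le C\mu^{1+\gamma}.
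\end{equation}
Furthermore,
\begin{equation}\label{step2}
\E\Big[\one_\Gamma\int_s^TV_{\ell-3\eta}\Big]\le C\eta^{-2}\mu^{1+\gamma}.
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma$, add to $(\ell\vee\rho_s)\wedge(1-\ell)$ the constant that restores the mass $a$. This constant is at most $\mu$ in modulus, so the result lies in $\{f\in\cD_a\colon\ell-\eta\le f\le1-\ell+\eta\}$. Let $\tr_s$ be the first element of a fixed dense sequence in this set that is within $L^2$-distance $\mu$ of the result. Off $\Gamma$, let $\tr_s=\frac12$. The Sobolev embedding $L^{2/(1+\gamma)}\subset H^{-1}$ shows that, on $\Gamma$,
\[
\norm{\rho_s-\tr_s}_{-1}^2\le C\norm{\rho_s-\tr_s}_{L^{2/(1+\gamma)}}^2\le C\mu^{1+\gamma}.
\]
Using \eqref{p1} where $\tr\in[\delta,1-\delta]$, and \eqref{p2} and the boundedness of $\tilde\Theta$ elsewhere, we have
\[
\tfrac12(\sigma(\rho)-\tilde\sigma(\tr))^2-(\Theta(\rho)-\tilde\Theta(\tr))(\rho-\tr)\le C\,\one_{\{\tr\notin[\delta,1-\delta]\}}.
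\]
By Lemma~\ref{lem_energy} for $\one_\Gamma(\rho-\tr)$ on $[s,T]$, the left side of \eqref{step1} is therefore at most
\begin{equation}\label{step3}
2\,\E\big[\one_\Gamma\norm{\rho_s-\tr_s}_{-1}^2\big]+C\nu\,\E\big|\{\tr\notin[\delta,1-\delta]\}\big|.
\end{equation}
By Lemma~\ref{lem_tail}, $\tr\in[\ell-2\eta,1-\ell+2\eta]\subset[\delta,1-\delta]$ outside a set of expected measure at most $C\mu^2$. This proves \eqref{step1}. Outside the same set, $\rho\notin[\ell-3\eta,1-\ell+3\eta]$ forces $|\rho-\tr|>\eta$. Chebyshev's inequality then gives \eqref{step2}.
\end{proof}

\begin{prop}\label{prop_couple}
Assume that $\nu L^2\to0$ as $\ve\to0$. Let $t_0\in(0,T)$, and let $\delta>0$ be such that $4\delta\le\br\le1-4\delta$ for $t\ge t_0/4$. For small $\ve$ there are a deterministic time $s\in[t_0/4,t_0]$, an event $\Gamma\in\F_s$, and a solution $\tr$ of \eqref{approx} of mass $a$ on $\Gamma$, such that $\P[\Gamma]\to1$ and the left side of \eqref{step1} is at most $C\ve^{1+\gamma}$.
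\end{prop}

\begin{proof}
Let $\mu_0=\sqrt\nu$ and $\mu_{j+1}=\mu_j^{1+\gamma/2}$, and let $J$ be the first index with $\mu_J\le\ve$. Since $\mu_0>\ve$, we have $\mu_J\ge\ve^2$. For $j\le J$ set
\[
\theta_j=\mu_j^{\gamma/8},\qquad\eta_j=\theta_j+A\sqrt{\nu L\log(1/\mu_j)},\qquad\ell_0=3\delta,\qquad\ell_{j+1}=\ell_j-3\eta_j.
\]
The numbers $\log(1/\mu_j)$ grow geometrically, the first tends to infinity, and the last is at most $2L$. Hence
\[
\sum_{j\le J}\theta_j\to0\qquad\text{and}\qquad\sum_{j\le J}\eta_j\le\sum_{j\le J}\theta_j+C\sqrt\nu\,L\to0.
\]
For small $\ve$ we thus have $\ell_{J+1}\ge\delta$ and $\sum_{j\le J}\theta_j\le t_0/2$, and every triple $(\mu_j,\eta_j,\ell_j)$ is admissible in Lemma~\ref{lem_step}.

By Theorem~\ref{thm_lln} there is $s_0\in[t_0/4,t_0/2]$ with $\E V_{\ell_0}(s_0)\le C\nu$. The event $\Gamma_0=\{V_{\ell_0}(s_0)\le\mu_0\}$ then has probability at least $1-C\sqrt\nu$. Suppose that $j<J$ and that $V_{\ell_j}(s_j)\le\mu_j$ on $\Gamma_j\in\F_{s_j}$. By \eqref{step2} there is $s_{j+1}\in[s_j,s_j+\theta_j]$ with
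\[
\E\big[\one_{\Gamma_j}V_{\ell_{j+1}}(s_{j+1})\big]\le C\theta_j^{-3}\mu_j^{1+\gamma}=C\theta_j\mu_{j+1}.
\]
Let $\Gamma_{j+1}=\Gamma_j\cap\{V_{\ell_{j+1}}(s_{j+1})\le\mu_{j+1}\}$, so that $\P[\Gamma_j\setminus\Gamma_{j+1}]\le C\theta_j$. It follows that $\P[\Gamma_J]\to1$. We conclude by applying \eqref{step1} with $s=s_J$, $\Gamma=\Gamma_J$, and $\mu=\mu_J\le\ve$.
\end{proof}

\subsection{The CLT for the singular equation}
Let $v^\ve=\ve^{-1/2}(\rho-\E\rho)$. The solution of \eqref{ou} is given by $\ip{v_t}\phi=\int_0^t\ip{\sigma(\br_r)\nabla P_{t-r}\phi}{\dd\xi_r}$.

\begin{thm}\label{thm_clt}
Assume that $K(\ve)\to\infty$ and $\ve K(\ve)^d\log^2\ve\to0$. Then $\ip{v_t^\ve}\phi\to\ip{v_t}\phi$ in $L^2(\Omega)$ for every $t\in[0,T]$ and $\phi\in C^\infty(\TT^d)$. Moreover, $v^\ve\to v$ in $L^2(\Omega\times[0,T];H^{-\alpha})$ for every $\alpha>\frac d2+1$.
\end{thm}

\begin{proof}
Fix $\phi$ and $0<t_0<t$, and take $\delta,s,\Gamma,\tr$ from Proposition~\ref{prop_couple}. Let $\phi_r=P_{t-r}\phi$ and $F(u)=\int_s^t\ip{\tilde\Theta(u_r)}{\Delta\phi_r}\dd r$. Define $R^\ve$ by
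\begin{equation}\label{expand}
\ip{\rho_t}\phi=\ip{\rho_s}{\phi_s}+\nu F(\rho)+\sqrt\ve\int_s^t\ip{\sigma(\br_r)\nabla\phi_r}{\dd\xi_r}+\sqrt\ve\,R^\ve.
\end{equation}
We compare \eqref{expand} with \eqref{duhamel} on $\Gamma$. By Proposition~\ref{prop_couple}, replacing $\rho$ by $\tr$ in the first three terms produces an error of order $\ve^{(1+\gamma)/2}$ in $L^2(\Gamma)$. Since $\tilde\sigma$ is Lipschitz, $\tilde\sigma(\br)=\sigma(\br)$ on $[s,T]$, and $K\to\infty$, Proposition~\ref{prop_couple} and Theorem~\ref{thm_lln} also give
\[
\E\Big[\one_\Gamma\int_s^t\norm{\Pi_K(\tilde\sigma(\tr_r)\nabla\phi_r)-\sigma(\br_r)\nabla\phi_r}^2\dd r\Big]\to0.
\]
As $\Gamma\in\F_s$ and $\P[\Gamma]\to1$, the It\^o isometry shows that $R^\ve\to0$ in probability.

By \eqref{conc}, each of $\ip{\rho_t}\phi$, $\ip{\rho_s}{\phi_s}$, and $F(\rho)$ has variance at most $C\ve$. Hence $\Var R^\ve\le C$. Together with the convergence in probability, this bounds $R^\ve$ in $L^2(\Omega)$, and so $\E|R^\ve|\to0$. Subtracting expectations in \eqref{expand} gives
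\[
\ip{v_t^\ve-v_t}\phi=\ip{v_s^\ve}{\phi_s}-\int_0^s\ip{\sigma(\br_r)\nabla\phi_r}{\dd\xi_r}+\frac\nu{\sqrt\ve}\big(F(\rho)-\E F(\rho)\big)+R^\ve-\E R^\ve.
\]
By \eqref{conc} and the It\^o isometry, each of the first two terms has $L^2(\Omega)$-norm at most $\frac12\sqrt{t_0}\norm{\nabla\phi}$, and the third has norm at most $C\nu$. Therefore $\limsup_\ve\E|\ip{v_t^\ve-v_t}\phi|\le\sqrt{t_0}\norm{\nabla\phi}$. Since $t_0$ is arbitrary, we have convergence in $L^1(\Omega)$, and the exponential moments in \eqref{conc} upgrade it to $L^2(\Omega)$.

Finally, $\E\ip{v_t^\ve-v_t}{e_k}^2\le C|k|^2$ uniformly in $\ve$ and $t$, and $\sum_{k\neq0}|k|^{2-2\alpha}<\infty$. The last assertion follows by dominated convergence.
\end{proof}

\begin{remark}\label{rem_bias}
In the setting of Theorem~\ref{thm_clt}, suppose that $2\delta\le\rho_0\le1-2\delta$, and let $\tr_0=\rho_0$. Lemma~\ref{lem_tail} with $\mu=\ve^2$ and $\eta=\delta$ bounds \eqref{step3} by $C\ve^4$. Taking expectations in \eqref{duhamel} and using Theorem~\ref{thm_lln}, we find
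\[
\nu^{-1}(\E\rho_t-\br_t)\to\int_0^t\Delta P_{t-r}\Theta(\br_r)\dd r\quad\text{in }L^2([0,T];H^{-1}).
\]
Because $\Theta$ is strictly increasing, the limit vanishes only if $\rho_0$ is constant. For nonconstant $\rho_0$, one may therefore replace $\E\rho$ by $\br$ in Theorem~\ref{thm_clt} exactly when $\nu=o(\sqrt\ve)$, that is, when $\ve K^{2d}\to0$.
\end{remark}

\begin{prop}\label{prop_clt_nec}
Suppose that $\E\rho\rightharpoonup\br$ in $L^2(Q)$, and that $v^\ve\to v$ in probability in $L^2([0,T];H^{-\alpha})$ for some $\alpha$. Then $K(\ve)\to\infty$ and $\nu\to0$.
\end{prop}

\begin{proof}
Let $h\in L^\infty(Q)^d$ be deterministic, let $g=\sqrt\ve\,\Pi_Kh$, and let $Z=\exp(\int_0^T\ip h{\dd\xi}-\frac12\norm h_Q^2)$. By the Cameron--Martin theorem, $\E[Zv^\ve]=\ve^{-1/2}\E[\rho^g-\rho]$, while $y=\E[Zv]$ solves
\[
\partial_ty=\Delta y-\nabla\cdot(\sigma(\br)h),\qquad y_0=0.
\]
When tested against a smooth function, $v^\ve$ is bounded in $L^2(\Omega)$ by \eqref{conc}. Hence $\E[Zv^\ve]\to y$ in the sense of distributions. Since $y$ is continuous in $H^{-1}$, \eqref{lip} implies that along any sequence $\ve\to0$ and for every $t$,
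\begin{equation}\label{response}
\norm{y_t}_{-1}\le\liminf\int_0^t\big(\E\norm{\sigma(\rho^g)\Pi_Kh}^2\big)^{1/2}.
\end{equation}
If $K$ were constant along a sequence, the choice $h=\nabla e_k$ with $|k|>K$ would give $y=0$, and so $\nabla\cdot(\sigma(\br)\nabla e_k)=0$. Testing with $e_k$ shows that this is false. Thus $K\to\infty$.

Every sequence $\ve\to0$ has a subsequence along which $\E\,\sigma(\rho)^2\rightharpoonup m$. By \eqref{lip}, $\E\,\sigma(\rho^g)^2$ has the same limit. Let $t>0$ be a Lebesgue point of $m\colon[0,T]\to L^1(\TT^d)$, and take $h=\one_{[t-\tau,t]}\nabla\phi/\sigma(\br)$. Then $y_t=-\int_0^\tau P_r\Delta\phi\dd r$. We apply the Cauchy--Schwarz inequality in time in \eqref{response}, divide by $\tau$, and let $\tau\to0$. This gives
\[
\norm{\nabla\phi}^2\le\int_{\TT^d}\frac{m_t}{\sigma(\br_t)^2}|\nabla\phi|^2\quad\text{for every }\phi\in C^\infty(\TT^d).
\]
Letting $\phi$ be a bump function rescaled about a Lebesgue point of $m_t$, we get $m\ge\sigma(\br)^2$ almost everywhere. Corollary~\ref{cor_crit} shows that $\nu\to0$.
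\end{proof}

\section{The large deviations principle}\label{sec_ldp}

We first introduce a constrained version of the skeleton equation. We use it to prove the LDP when $\nu\to0$, and we then prove the converse.

\subsection{The skeleton equation and the constrained heat flow}
By \cite[Propositions~4.2--4.4]{DFG}, for $\rho_0\in\cD$ and $g\in L^2(Q)^d$ the skeleton equation
\[
\partial_tu=\Delta u-\nabla\cdot(\sigma(u)g),\qquad u_0=\rho_0,
\]
has a unique weak solution $u=\cS(\rho_0,g)$ in $L^2([0,T];H^1)\cap C([0,T];\cD)$. This is the meaning of the equation in \eqref{rate}. The map $\cS$ takes weakly convergent sequences of data and controls to convergent sequences in $L^2(Q)$, and
\begin{equation}\label{bounds}
\norm{\nabla u}_Q+\norm{\partial_tu}_{L^2([0,T];H^{-1})}\le C(1+\norm g_Q).
\end{equation}
A subset of $\cX$ on which the left side of \eqref{bounds} is bounded is relatively compact. This follows from the Arzel\`a--Ascoli theorem and the inequality $\norm f^2\le\norm f_{-1}\norm{\nabla f}$ for $f$ of mean zero. Hence $\cS$ is sequentially continuous from the weak topologies into $\cX$. In particular, $I_{\rho_0}$ has compact level sets in $\cX$ and vanishes only at $\br$.

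Let $\mathsf T(r)=(0\vee r)\wedge1$. A measurable function $u$ with values in $[0,1]$ equals $\mathsf T(\pi)$ if and only if
\begin{equation}\label{sign}
(\pi-u)(u-z)\ge0\quad\text{for every }z\in[0,1].
\end{equation}

\begin{lem}\label{lem_flow}
For $a\in(0,1)$, $\rho_0\in\cD_a$, and $h\in L^2(Q)^d$, there are $u=\cU(\rho_0,h)\in\cX$ and $\pi\in L^2([0,T];H^1)$ such that
\[
\partial_tu=\Delta\pi-\nabla\cdot h,\qquad u=\mathsf T(\pi),\qquad u_0=\rho_0,
\]
and, with $C=C(d,T)$,
\[
\norm{\nabla u}_Q+\norm{\partial_tu}_{L^2([0,T];H^{-1})}+\norm{\nabla\pi}_Q+\sigma(a)\norm\pi_Q\le C(1+\norm h_Q).
\]
Moreover, $\norm{\cU(\rho_0,h)_t-\cU(\rho_0,h')_t}_{-1}\le\int_0^t\norm{h-h'}$.
\end{lem}

\begin{proof}
We use the following result \cite[Lemme~3.1, Th\'eor\`emes~3.4 and 3.6]{Bre}. Let $\mathcal E\ge0$ be convex and lower semicontinuous on a Hilbert space $H$, let $\mathcal E(u_0)<\infty$, and let $f\in L^2([0,T];H)$. Then $u'+\partial\mathcal E(u)\ni f$ has a unique solution in $H^1([0,T];H)$ starting from $u_0$. It satisfies $\norm{u'}_{L^2H}\le\norm f_{L^2H}+\sqrt{2\mathcal E(u_0)}$, and the map $f\mapsto u(t)$ is $1$-Lipschitz from $L^1([0,t];H)$ to $H$.

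We apply this on the space of $H^{-1}$-distributions of mass $a$, with origin at the constant $a$ and norm $\norm\cdot_{-1}$. We take $f=-\nabla\cdot h$, and $\mathcal E(u)=\frac12\norm u^2$ on $\cD_a$ and $\mathcal E=\infty$ elsewhere. Let $\pi^0=G(f-u')$, so that $\norm{\nabla\pi^0}_Q\le C(1+\norm h_Q)$. The inclusion says that, for almost every $t$, the function $u_t$ minimizes $\frac12\norm z^2-\ip{\pi_t^0}z$ over $z\in\cD_a$.

Let $c_t$ be the smallest number with $\int\mathsf T(\pi_t^0+c_t)=a$, and let $\pi_t=\pi_t^0+c_t$. Replacing $\pi^0_t$ by $\pi_t$ does not change the minimizer over $\cD_a$. After this replacement the unique minimizer over all of $\cD$ is $\mathsf T(\pi_t)$, which lies in $\cD_a$. Thus $u=\mathsf T(\pi)$, and $|\nabla u|\le|\nabla\pi|$. The sets $\{\pi_t>0\}$ and $\{\pi_t<1\}$ have measure at least $a$ and $1-a$ respectively. By Chebyshev's inequality, $|c_t|\le1+\norm{\pi_t^0}/\sigma(a)$, which bounds $\norm\pi_Q$.
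\end{proof}

The constraint has no effect when the flux vanishes on the sets $\{u=0\}$ and $\{u=1\}$. We need the following stable form of this fact.

\begin{lem}\label{lem_closure}
Let $\rho_0^n\in\cD_{a_n}$ with $a_n\in(0,1)$, let $g_n$ be bounded in $L^2(Q)^d$, let $r_n\in\cX$, and let $u_n=\cU(\rho_0^n,\sigma(r_n)g_n)$. If $\norm{r_n-u_n}_Q\to0$, then $D(u_n,\cS(\rho_0^n,g_n))\to0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_flow}, after passing to a subsequence we may assume that $\rho_0^n\rightharpoonup\rho_0$, $a_n\to a\in[0,1]$, $g_n\rightharpoonup g$, and $u_n\to u$ in $\cX$. By the continuity of $\cS$, it is enough to show that $u=\cS(\rho_0,g)$. If $a\in\{0,1\}$, both sides are the constant $a$.

Otherwise we may also assume that $\pi_n\rightharpoonup\pi$ in $L^2([0,T];H^1)$. Since $\sigma(r_n)\to\sigma(u)$ in $L^2(Q)$,
\begin{equation}\label{limit_eq}
\partial_tu=\Delta\pi-\nabla\cdot(\sigma(u)g),\qquad u_0=\rho_0.
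\end{equation}
Inequality \eqref{sign} passes to the limit, because $u_n$ converges strongly and $\pi_n$ converges weakly. So $u=\mathsf T(\pi)$, and $p=\pi-u$ satisfies $\nabla p=\one_{\{\pi\notin[0,1]\}}\nabla\pi$. In particular, $\sigma(u)\nabla p=0$ and $\nabla\pi\cdot\nabla p=|\nabla p|^2$.

For almost every $t\in(0,T)$, the path $u$ is differentiable at $t$ in $H^{-1}$ with derivative given by \eqref{limit_eq}, and $p_t\in H^1$. By \eqref{sign}, the function $s\mapsto\ip{u_s}{p_t}$ attains its maximum at $s=t$. Therefore
\[
0=\ip{\partial_tu_t}{p_t}=-\ip{\nabla\pi_t}{\nabla p_t}+\ip{\sigma(u_t)g_t}{\nabla p_t}=-\norm{\nabla p_t}^2.
\]
Thus $\Delta\pi=\Delta u$, and \eqref{limit_eq} is the skeleton equation. Since $u\in L^2([0,T];H^1)\cap H^1([0,T];H^{-1})$, it is continuous in $L^2$. Uniqueness gives $u=\cS(\rho_0,g)$.
\end{proof}

\subsection{Sufficiency of the scaling}

\begin{prop}\label{prop_collapse}
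For every $R>0$, we have $\E\,D(\rho^g,\cS(\rho_0,g))\to0$ as $\nu\to0$, uniformly over $\rho_0\in\cD$ and over $g\in\cA_K$ with $\norm g_Q\le R$.
\end{prop}

\begin{proof}
We may assume that $a\in(0,1)$. Let $u=\cU(\rho_0,\sigma(\rho^g)g)$, which is adapted by the last assertion of Lemma~\ref{lem_flow}. The control cancels in the equation for $w=\rho^g-u$. Lemma~\ref{lem_energy} therefore applies with
\[
h=0,\qquad b=\sigma(\rho^g),\qquad p=w+\nu\Theta(\rho^g)-(\pi-u).
\]
By \eqref{p2}, and by \eqref{sign} with $z=\rho^g$, we have $pw\ge w^2-\nu$. Hence $\frac12[w]_t^2\le2\nu t+Z_t$ for a martingale $Z$ with quadratic variation at most $\ve T\sup_t\norm{w_t}_{-1}^2$. The Burkholder--Davis--Gundy and Young inequalities, and $\ve\le\nu$, give
\begin{equation}\label{close}
\E\,D(\rho^g,u)^2\le C\nu,
\end{equation}
with $C$ independent of $\rho_0$ and $g$.

By Lemma~\ref{lem_closure}, for every $\eta>0$ there is $\theta>0$, depending only on $\eta$, $R$, $d$, and $T$, such that pathwise $\norm{\rho^g-u}_Q\le\theta$ implies $D(u,\cS(\rho_0,g))\le\eta$. Since $D$ is bounded, \eqref{close} yields
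\[
\E\,D(\rho^g,\cS(\rho_0,g))\le C\sqrt\nu+\eta+C\nu\theta^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_laplace}
If $K(\ve)\to\infty$ and $\nu\to0$, then for every bounded continuous $F\colon\cX\to\R$,
\begin{equation}\label{laplace}
\lim_{\ve\to0}\,\sup_{\rho_0\in\cD}\Big|\ve\log\E\,e^{-F(\rho)/\ve}+\inf_\cX\,(F+I_{\rho_0})\Big|=0.
\end{equation}
\end{prop}

\begin{proof}
A control that is optimal in \eqref{bd} up to an error of one satisfies $\E\norm g_Q^2\le4\norm F_\infty+2$. If we switch it off when its accumulated norm reaches $R$, then $\rho^g$ changes only on an event of probability at most $CR^{-2}$. Restricting \eqref{bd} to $\norm g_Q\le R$ therefore changes the infimum by at most $CR^{-2}$, where $C$ depends only on $\norm F_\infty$.

The set $\{\cS(\rho_0,g)\colon\rho_0\in\cD,\ \norm g_Q\le R\}$ is compact in $\cX$, so $F$ is continuous uniformly at its points. By Proposition~\ref{prop_collapse}, we may replace $F(\rho^g)$ by $F(\cS(\rho_0,g))$ in the restricted infimum, with an error that tends to zero uniformly in $\rho_0$. After this replacement random controls do no better than deterministic ones, and the infimum equals
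\begin{equation}\label{inf_K}
\inf\big\{\tfrac12\norm g_Q^2+F(\cS(\rho_0,g))\colon g=\Pi_Kg,\ \norm g_Q\le R\big\}.
\end{equation}
If $g_n\rightharpoonup g$ and $K_n\to\infty$, then $\Pi_{K_n}g_n\rightharpoonup g$. By weak compactness and the continuity of $\cS$, it follows that $D(\cS(\rho_0,\Pi_Kg),\cS(\rho_0,g))\to0$ uniformly over $\rho_0\in\cD$ and $\norm g_Q\le R$. Since $\norm{\Pi_Kg}_Q\le\norm g_Q$, the constraint $g=\Pi_Kg$ can be removed from \eqref{inf_K} with a uniformly vanishing error. For $R^2\ge4\norm F_\infty$ the resulting infimum is $\inf_\cX(F+I_{\rho_0})$. We let $\ve\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Necessity of the scaling}

\begin{prop}\label{prop_nec}
If the solutions satisfy the LDP in $L^2([0,T];H^{-1})$ with rate function $I_{\rho_0}$, then $\nu\to0$ and $K(\ve)\to\infty$.
\end{prop}

\begin{proof}
We work along an arbitrary sequence $\ve\to0$. Since $I_{\rho_0}$ has compact level sets and vanishes only at $\br$, the upper bound of the LDP shows that $\rho\to\br$ in probability. By boundedness, the convergence holds in $L^2(\Omega\times[0,T];H^{-1})$, and $\E\rho\rightharpoonup\br$ in $L^2(Q)$.

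\textbf{The test paths}. Fix $0<\tau<t<T$, $\phi\in C^\infty(\TT^d)$, and $\beta\in C^1([0,1])$ with $\beta(0)=0$. Define
\[
H_r=\beta\Big(\frac{r-t+\tau}\tau\Big)\phi\quad\text{for }r\in[t-\tau,t],\qquad H_r=0\quad\text{for }r\le t-\tau.
\]
Let $u^\theta=\br-\theta\Delta H$ on $[0,t]$, and continue it by the heat flow on $[t,T]$. For small $\theta>0$, this path is bounded away from $0$ and $1$ on $[t-\tau,t]$. It solves the skeleton equation with the control $\theta\nabla(\partial_r-\Delta)H/\sigma(u^\theta)$ on that interval and zero elsewhere. Hence
\begin{equation}\label{cost}
\limsup_{\theta\to0}\frac{2I_{\rho_0}(u^\theta)}{\theta^2}\le A_H:=\int_{t-\tau}^t\Big\|\frac{\nabla(\partial_r-\Delta)H}{\sigma(\br)}\Big\|^2\dd r.
\end{equation}

Fix $\theta$, and let $F(u)=\Lambda\int_0^T\norm{u-u^\theta}_{-1}^2$. The lower bound of the LDP on small balls about $u^\theta$ gives $\limsup_\ve(-\ve\log\E\,e^{-F(\rho)/\ve})\le I_{\rho_0}(u^\theta)$. We apply \eqref{bd} and let $\Lambda\to\infty$ slowly with $\ve$. This produces controls $g=g^\ve\in\cA_K$ with
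\[
\limsup_\ve\E\norm g_Q^2\le2I_{\rho_0}(u^\theta)\qquad\text{and}\qquad\rho^g\to u^\theta\ \text{ in }L^2(\Omega\times[0,T];H^{-1}).
\]
For $w=\rho^g-\rho$, it follows that $\nabla Gw\to\theta\nabla H$ in $L^2(\Omega\times\TT^d\times[0,t])$.

\textbf{The energy inequality}. Since $g=\Pi_Kg$, inequality \eqref{mono} shows that for every $t'\le t$,
\[
\tfrac12\E\norm{w_{t'}}_{-1}^2\le\big(\E\norm g_Q^2\big)^{1/2}\Big(\E\int_0^t\norm{\Pi_K(\sigma(\rho^g)\nabla Gw)}^2\Big)^{1/2}.
\]
We average over $t'\in(t-\eta,t)$, let $\ve\to0$, and then let $\eta\to0$. The result is
\[
\tfrac12\theta^2\norm{\nabla H_t}^2\le\theta\sqrt{2I_{\rho_0}(u^\theta)}\,\limsup_\ve\Big(\E\int_0^t\norm{\Pi_K(\sigma(\rho^g)\nabla H)}^2\Big)^{1/2}.
\]
By \eqref{p3}, \eqref{lip}, and \eqref{cost}, we have $\limsup_\ve\E\norm{\sigma(\rho^g)-\sigma(\rho)}_Q^2\le C\theta$. Dividing by $\theta^2$ and letting $\theta\to0$, we obtain an inequality for the uncontrolled solutions:
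\begin{equation}\label{key}
\tfrac14\norm{\nabla H_t}^4\le A_H\limsup_\ve\E\int_0^t\norm{\Pi_K(\sigma(\rho)\nabla H)}^2.
\end{equation}

\textbf{Localization in time}. Suppose that $f\in L^\infty([0,T])$ satisfies
\begin{equation}\label{majorant}
\limsup_\ve\int_0^T\varphi(r)\,\E\norm{\Pi_K(\sigma(\rho_r)\nabla\phi)}^2\dd r\le\int_0^T\varphi f\quad\text{for all bounded }\varphi\ge0,
\end{equation}
and that $t$ is a Lebesgue point of $f$. As $\tau\to0$, we have $\tau A_H\to\norm{\beta'}_{L^2(0,1)}^2\norm{\nabla\phi/\sigma(\br_t)}^2$, while the last factor in \eqref{key} is at most $\tau\norm\beta_{L^2(0,1)}^2f(t)+o(\tau)$. For $\beta(r)=\sinh(\lambda r)$, the ratio $\norm{\beta'}_{L^2(0,1)}^2\norm\beta_{L^2(0,1)}^2/\beta(1)^4$ tends to $\frac14$ as $\lambda\to\infty$. Therefore
\begin{equation}\label{local}
\norm{\nabla\phi}^4\le f(t)\,\norm{\nabla\phi/\sigma(\br_t)}^2.
\end{equation}

\textbf{Proof that $\nu\to0$}. Pass to a subsequence along which $\E\,\sigma(\rho)^2\rightharpoonup m$. Then \eqref{majorant} holds with $f(r)=\int m_r|\nabla\phi|^2$. At every Lebesgue point $t\in(0,T)$ of $m\colon[0,T]\to L^1(\TT^d)$, inequality \eqref{local} reads
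\[
\Big(\int_{\TT^d}|\nabla\phi|^2\Big)^2\le\int_{\TT^d}m_t|\nabla\phi|^2\int_{\TT^d}\frac{|\nabla\phi|^2}{\sigma(\br_t)^2}\quad\text{for every }\phi\in C^\infty(\TT^d).
\]
Letting $\phi$ be a bump function rescaled about a Lebesgue point of $m_t$, we get $m\ge\sigma(\br)^2$ almost everywhere. Corollary~\ref{cor_crit} gives $\nu\to0$ along the subsequence. The original sequence was arbitrary, so $\nu\to0$.

\textbf{Proof that $K\to\infty$}. Suppose that $K$ is constant along a sequence. By Theorem~\ref{thm_lln}, \eqref{majorant} then holds with the continuous function $f(r)=\norm{\Pi_K(\sigma(\br_r)\nabla\phi)}^2$. Take $\phi=e_k/\norm{\nabla e_k}$ and let $|k|\to\infty$. Since $\nabla\phi\rightharpoonup0$ and $\Pi_K$ has finite rank, the right side of \eqref{local} tends to zero. The left side equals one, which is a contradiction.
\end{proof}

\begin{thm}\label{thm_ldp}
Let $d\in\N$, $T\in(0,\infty)$, and $\rho_0\in\cD_a$ with $a\in(0,1)$. Let $\rho^\ve$ be the stochastic kinetic solution of \eqref{spde} with cutoff $K(\ve)\in\N$. The following are equivalent as $\ve\to0$.
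\begin{enumerate}[(i)]
\item $K(\ve)\to\infty$ and $\ve K(\ve)^d\to0$.
\item The $\rho^\ve$ satisfy the LDP on $\cX$ with speed $\ve^{-1}$ and good rate function $I_{\rho_0}$.
\item The $\rho^\ve$ satisfy the LDP on $L^2([0,T];H^{-1}(\TT^d))$ with speed $\ve^{-1}$ and rate function $I_{\rho_0}$.
\end{enumerate}
Under \textup{(i)}, the uniform Laplace principle \eqref{laplace} holds.
\end{thm}

\begin{proof}
Under (i), Proposition~\ref{prop_laplace} gives \eqref{laplace}. On a Polish space, a Laplace principle with a good rate function implies the LDP \cite[Theorem~1.2.3]{DE}, so (ii) holds. The contraction principle shows that (ii) implies (iii). Proposition~\ref{prop_nec} shows that (iii) implies (i).
\end{proof}

\end{document}
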